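\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\nn}{\|\cdot\|}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title[Prescribing the failure of rotundity]{Prescribing the failure of rotundity of norms in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03, 46B10, 46B20}
\keywords{Uniform rotundity in a direction, weakly uniformly rotund norms, locally uniformly rotund norms, higher order smoothness, reflexivity}

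\begin{document}

\begin{abstract}
We determine how a norm can fail to be Uniformly Rotund in Every Direction (URED) or Weakly Uniformly Rotund (WUR). Every infinite dimensional Banach space with a Locally Uniformly Rotund (LUR) norm has one which is uniformly rotund in no direction. In the separable case, and in many others, the sets of directions in which uniform rotundity can fail are exactly the $F_\sigma$ cones. In every infinite dimensional space with a WUR norm we prescribe both this set and the set of functionals along which the norm is uniformly rotund. All these classes of norms are dense.

We also show that every smooth norm on a non-reflexive space can be approximated by norms of the same smoothness, up to real analytic, whose dual norms are not strictly convex. These results strengthen the four main theorems of a paper of P. H\'ajek and A. Quilis.
\end{abstract}
\maketitle

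\section{Introduction}

This article contains five theorems on rotundity and smoothness of renormings. The first three concern two sets which record how far a norm is from being uniformly rotund. All spaces are real, and a \emph{norm} on a Banach space always means an equivalent norm.

\begin{definition}\label{def:DW}
Let $N$ be a norm on a Banach space $X$. Consider all pairs of sequences $(x_k)$, $(y_k)$ in the unit ball of $N$ such that $N(x_k+y_k)\to2$.
\begin{itemize}
\item[-] $N$ is \emph{uniformly rotund in the direction} $h\neq0$ if $x_k-y_k\to0$ for every such pair with $x_k-y_k\in\R h$ for all $k$. The set $D(N)\subset X$ consists of $0$ and of the directions in which $N$ is \emph{not} uniformly rotund.
\item[-] $W(N)$ is the set of all $g\in X^*$ with $g(x_k-y_k)\to0$ for every such pair.
\item[-] $N$ is \emph{uniformly rotund in every direction (URED)} if $D(N)=\{0\}$, and \emph{weakly uniformly rotund (WUR)} if $W(N)=X^*$.
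\item[-] $N$ is \emph{uniformly rotund (UR)} if $x_k-y_k\to0$ for every such pair, and \emph{locally uniformly rotund (LUR)} if this holds whenever $(x_k)$ is constant.
\end{itemize}
\end{definition}

Answering questions from \cite{GMZ22}, H\'ajek and Quilis \cite[Theorems A, B, C]{HQ23} constructed dense classes of norms which are LUR but not URED, URED but not WUR, and LUR and WUR but not UR. They did so in every infinite dimensional space with an LUR, a URED and a UR norm, respectively. Later work \cite{DS23,DPS24,DK26} separates the local notions of rotundity in a similar way.

In our notation, the first two results of \cite{HQ23} give $D(N)\neq\{0\}$ and $W(N)\neq X^*$. We ask which values these sets can take. Call a non-empty set $D$ a \emph{cone} if $\R D\subset D$. It is easy to see that $D(N)$ is an $F_\sigma$ cone and that $W(N)$ is a closed subspace annihilating it. We show that in large classes of spaces there is no other restriction. In one statement we use the following condition on the density character of $X$:
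\begin{itemize}
\item[$(*)$] $\dens X$ has uncountable cofinality, or every total subset of $X^*$ has cardinality at least $\dens X$.
\end{itemize}
An infinite dimensional space satisfies $(*)$ if it is separable, reflexive, or of density less than $\aleph_\omega$. Under the Generalized Continuum Hypothesis all of them do (Remark \ref{rem:star}).

\begin{thmx}\label{A}
Let $X$ be an infinite dimensional Banach space with an LUR norm.
\begin{itemize}
\item[(i)] The LUR norms which are uniformly rotund in no direction are dense.
\item[(ii)] Assume $(*)$. If $D$ is an $F_\sigma$ cone containing $D(N_0)$ for some norm $N_0$, then the LUR norms $N$ with $D(N)=D$ are dense. In particular, if $X$ also has a URED norm, the sets $D(N)$ are exactly the $F_\sigma$ cones of $X$.
\end{itemize}
\end{thmx}

The last assertion applies to every separable infinite dimensional space.

\begin{thmx}\label{B}
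Let $X$ be an infinite dimensional Banach space with a URED norm. Then the URED norms $N$ with $W(N)=\{0\}$ are dense. If $X$ has an LUR norm, those among them which are LUR are also dense.
\end{thmx}

For spaces with a WUR norm we obtain a complete description, with no condition on the density character.

\begin{thmx}\label{C}
Let $X$ be an infinite dimensional Banach space with a WUR norm. For $D\subset X$ and $W\subset X^*$ the following are equivalent:
\begin{itemize}
\item[(i)] There is a norm $N$ with $D(N)=D$ and $W(N)=W$.
\item[(ii)] $D$ is an $F_\sigma$ cone and $W$ is a norm closed subspace which annihilates $D$.
\item[(iii)] The norms $N$ which are LUR, are not UR, and satisfy $D(N)=D$ and $W(N)=W$ are dense.
\end{itemize}
\end{thmx}

Theorem C of \cite{HQ23} corresponds to $D=\{0\}$ and $W=X^*$. By \v{S}mulyan's duality, $W(N)$ is the set of directions in which the dual norm is uniformly G\^ateaux. Theorem \ref{B} is therefore related to the norms of Quilis \cite{Qui22} on separable spaces, which are smooth but uniformly G\^ateaux in no direction.

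From \cite{Qui22,HQ23} we take the idea of modifying the ball on countably many slices given by a Josefson--Nissenzweig sequence. In \cite{HQ23} each slice carries one almost flat segment. Here each slice carries an arbitrary convex function, and one such function can encode as many as $\dens X$ segments. An inequality for second differences (Lemma \ref{lem:psi}) guarantees that no unwanted directions appear.

We turn to smoothness. Klee \cite{Kle59} showed that every separable non-reflexive space has a G\^ateaux smooth norm whose dual norm is not strictly convex. Guirao, Montesinos and Zizler \cite{GMZ12} developed his construction and obtained, in particular, Fr\'echet smooth LUR examples when the dual is separable. For higher smoothness, \cite[Theorem D]{HQ23} gives $C^\infty$-smooth examples on $c_0$ which approximate the supremum norm. The next theorem covers every non-reflexive space and every order of smoothness, by means of an explicit formula.

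\begin{thmx}\label{D}
Let $(X,\nn)$ be a non-reflexive Banach space. Then $\nn$ can be approximated by norms whose dual sphere contains an infinite dimensional convex set, and which have each of the following properties that $\nn$ has: G\^ateaux smooth, Fr\'echet smooth, $C^k$-smooth $(1\le k\le\infty)$, real analytic, LUR, URED, WUR.
\end{thmx}

On a reflexive space every G\^ateaux smooth norm has a strictly convex dual norm. Hence a space with a $C^k$-smooth norm is reflexive if and only if all its $C^k$-smooth norms have strictly convex dual norms, and likewise for the other kinds of smoothness listed. Real analytic norms are dense on $c_0$ \cite{DFH98}, so every norm on $c_0$ can be approximated by real analytic norms whose dual norms are not strictly convex.

A dual norm fails to be strictly convex exactly when the space has a non-smooth two-dimensional quotient. Our last theorem shows that the size of $X^{**}/X$ governs how far from smooth the quotients can be.

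\begin{thmx}\label{E}
Let $X$ be a Banach space with a $C^k$-smooth norm, $1\le k\le\infty$, and let $n\geq2$.
\begin{itemize}
\item[(i)] $\ell_1^n$ is isometric to a quotient of a $C^k$-smooth renorming of $X$ if and only if $\dim X^{**}/X\geq n-1$.
\item[(ii)] If $\dim X^{**}/X\geq n$, then every $n$-dimensional normed space is isometric to a quotient of a $C^k$-smooth renorming of $X$.
\end{itemize}
\end{thmx}

Section 2 fixes the notation and expresses the notions above in terms of flat sequences. Theorems \ref{A}, \ref{B} and \ref{C} are proved in section 3, and Theorems \ref{D} and \ref{E} in section 4.

\section{Notation and Preliminary results}

The symbols $B_X$ and $S_X$ refer to the ball and the sphere of the starting norm $\nn$. A class of norms \emph{approximates} $\nn$ if for every $\varepsilon>0$ it contains a norm $N$ with $\nn\le N\le(1+\varepsilon)\nn$. It is \emph{dense} if it approximates every norm. Smoothness of a norm is understood on $X\setminus\{0\}$. For standard facts we refer to \cite{DGZ93,Die84,GMZ22}.

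For a convex function $\phi$ on $X$ we write
$$\Delta\phi(u,v)=\phi(u+v)+\phi(u-v)-2\phi(u)\geq0 .$$
A norm $N$ is LUR if and only if $v_k\to0$ whenever $\Delta N^2(u_k,v_k)\to0$ and $u_k+v_k$ does not depend on $k$; see \cite[Section II.1]{DGZ93}.

\begin{definition}
A non-empty countable family $\Phi$ of convex functions on $X$ is \emph{admissible} if it is uniformly bounded on bounded sets. A bounded sequence $(v_k)$ is \emph{$\Phi$-flat} if there are $\phi_k\in\Phi$ and a bounded sequence $(w_k)$ such that, for both signs,
$$\phi_k(w_k\pm v_k)-\phi_k(w_k)\to0 .$$
It is \emph{$\Phi$-flat within $2B_X$} if we can also arrange that $w_k\pm v_k\in2B_X$. If $\Phi$ consists of a single norm $N$, we say \emph{$N$-flat}.
\end{definition}

An admissible family is uniformly Lipschitz on bounded sets. So flatness is preserved by adding a null sequence, as well as by passing to subsequences. For a norm it is also preserved by scalar multiples. With $a=N(u+v)$ and $b=N(u-v)$ we have
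$$\Delta N^2(u,v)=\tfrac12(a-b)^2+2\Big(\big(\tfrac{a+b}2\big)^2-N(u)^2\Big),$$
and both terms are non-negative. Hence a bounded sequence $(v_k)$ is $N$-flat if and only if $\Delta N^2(u_k,v_k)\to0$ for some bounded sequence $(u_k)$.

\begin{lemma}\label{lem:flat}
Let $N$ be a norm on $X$.
\begin{itemize}
\item[(a)] $h\in D(N)$ if and only if the constant sequence $(h)$ is $N$-flat.
\item[(b)] $g\in W(N)$ if and only if $g(v_k)\to0$ for every $N$-flat sequence $(v_k)$.
\item[(c)] $N$ is UR if and only if every $N$-flat sequence is null.
\item[(d)] $D(N)$ is an $F_\sigma$ cone, and $W(N)$ is a closed subspace which annihilates it.
\end{itemize}
\end{lemma}
\begin{proof}
If $(x_k),(y_k)$ is a pair as in Definition \ref{def:DW}, then $(\frac{x_k-y_k}2)$ is $N$-flat. Conversely, let $(u_k)$ witness that $(v_k)$ is $N$-flat, and suppose that $\inf_kN(v_k)>0$. The numbers $r_k=\max_\pm N(u_k\pm v_k)\geq N(v_k)$ are bounded and bounded away from $0$, and $(u_k\pm v_k)/r_k$ is a pair as in Definition \ref{def:DW}. Passing to subsequences, we obtain (a), (b) and (c).

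By (a) and convexity, $D(N)$ is the union over $m\in\N$ of the zero sets of the Lipschitz functions
$$h\mapsto\inf_{N(u)\le m}\big(\max_\pm N(u\pm h)-N(u)\big).$$
The rest of (d) follows from (a) and (b), since flat sequences are bounded.
\end{proof}

\begin{remark}\label{rem:dense}
Given norms $M,N_0,N_1$, the norms $\nn=(M^2+\varepsilon N_0^2+\varepsilon N_1^2)^{1/2}$, $\varepsilon>0$, approximate $M$ and satisfy $\Delta\nn^2\geq\varepsilon\Delta N_i^2$. Thus $D(\nn)\subset D(N_0)$ and $W(\nn)\supset W(N_0)$, and $\nn$ is LUR if $N_1$ is. To prove that a class is dense, it is enough to approximate starting norms of this form.
\end{remark}

\section{Rotundity}

In this section $(X,\nn)$ is infinite dimensional. We first pass from convex functions to norms. We then build functions which are flat along prescribed segments, and finally choose the segments.

\subsection{The norm $N_\Phi$}\hfill\\
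A weak form of the almost biorthogonal systems used in \cite{Qui22,HQ23} is enough for our purposes.

\begin{lemma}\label{lem:JN}
For every $0<\varepsilon<1$ there are $\theta\in(0,1)$, a sequence $(x_j)$ in $X$ and a weak$^*$ null sequence $(f_j)$ in $X^*$ such that
$$\|f_j\|\le1+\varepsilon,\qquad \|x_j\|\le\theta,\qquad f_j(x_j)=1,\qquad|f_i(x_j)|\le\theta\quad(i\neq j).$$
\end{lemma}
\begin{proof}
Put $\delta=\varepsilon/12$. The Josefson--Nissenzweig theorem gives a weak$^*$ null sequence $(g_n)$ in $S_{X^*}$. Choose $y_n$ with $g_n(y_n)=1$ and $\|y_n\|\le1+\delta$. Passing to a subsequence, we may assume that $|g_m(y_n)|\le\delta$ for $m>n$. By Ramsey's theorem we may also assume that there is $c\in[-1,1]$ with $|g_m(y_n)-c|\le\delta$ for $m<n$. Define
$$f_j=(1+4\delta)(g_{2j}-4\delta g_{2j+1}),\qquad x_j=y_{2j}/f_j(y_{2j}).$$
Then $\|f_j\|\le(1+4\delta)^2\le1+\varepsilon$ and $f_j(y_{2j})\geq(1+4\delta)(1-\delta)$. For $i\ne j$ we have $|f_i(y_{2j})|\le(1+4\delta)(1-2\delta)$. So we can take
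$$\theta=\max\Big\{\frac{1-2\delta}{1-\delta},\frac{1+\delta}{(1+4\delta)(1-\delta)}\Big\}<1.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $\Phi$ be an admissible family and let $0<\varepsilon<1$. There is a norm $N=N_\Phi$ with $\nn\le N\le(1+\varepsilon)\nn$ such that:
\begin{itemize}
\item[(a)] Every sequence which is $\Phi$-flat within $2B_X$ is $N$-flat.
\item[(b)] Every $N$-flat sequence has a subsequence $(v_k)$ such that either $(v_k)$ is $\nn$-flat or $(tv_k)$ is $\Phi$-flat for some $t>0$.
\item[(c)] If $\nn$ is LUR, and for each $\phi\in\Phi$ there is $\eta>0$ such that $\phi-\eta\nn^2$ is convex, then $N$ is LUR.
\end{itemize}
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:JN} with $\varepsilon/2$, and put $P_jx=x-f_j(x)x_j$. Then $\|f_j\|\le2$ and $\|P_j\|\le3$. Fix $\sigma>0$ with $10\sigma\le1-\theta$ and $\frac{1+\varepsilon/2}{1-2\sigma}\le1+\varepsilon$. Then fix $\tau>0$ such that $\tau|\phi|\le\sigma$ on $\frac3\sigma B_X$ for all $\phi\in\Phi$. List $\Phi$ as $(\phi_j)_{j\in\N}$, with each function appearing infinitely often, and define
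$$F_j(x)=e^{f_j(x)-1}+\tau\phi_j(P_jx/\sigma),\qquad F(x)=\sup_{j\in\N}\max\{\|x\|,F_j(x),F_j(-x)\}.$$
The function $F$ is convex, even, and Lipschitz on bounded sets. Moreover,
\begin{equation}\label{eq:inactive}
x\in B_X,\ f_j(x)\le1-2\sigma\quad\Longrightarrow\quad F_j(x)\le e^{-2\sigma}+\sigma<1 .
\end{equation}
Hence $F(0)<1$ and $\frac1{1+\varepsilon}B_X\subset\{F\le1\}\subset B_X$. Let $N$ be the norm whose unit ball is $\{F\le1\}$. We have $F=1$ on its unit sphere, and convexity gives $|F(z)-1|\geq(1-F(0))|N(z)-1|$. Therefore
\begin{equation}\label{eq:FN}
N(z_k)\to1\quad\Longleftrightarrow\quad F(z_k)\to1 .
\end{equation}

To prove (a), let $(w_k)$ witness that $(v_k)$ is $\Phi$-flat within $2B_X$. Each function is repeated infinitely often and $(f_j)$ is weak$^*$ null, so there are indices $j_k$ with
$$\phi_{j_k}(w_k\pm v_k)-\phi_{j_k}(w_k)\to0,\qquad f_{j_k}(w_k)\to0,\qquad f_{j_k}(v_k)\to0 .$$
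Put $t_k=1+\log(1-\tau\phi_{j_k}(w_k))$, so that $|t_k-1|\le2\sigma$. Fix $s\in\{-1,0,1\}$ and let
$$z_k=t_kx_{j_k}+\sigma(w_k+sv_k).$$
Then $f_{j_k}(z_k)=t_k+o(1)$ and $P_{j_k}z_k/\sigma=w_k+sv_k+o(1)$, whence $F_{j_k}(z_k)\to1$. Since $\|z_k-x_{j_k}\|\le4\sigma$, we have $z_k\in B_X$, $f_{j_k}(-z_k)\le0$, and $|f_i(z_k)|\le\theta+8\sigma\le1-2\sigma$ for $i\neq j_k$. By \eqref{eq:inactive}, all the other terms in the definition of $F(z_k)$ are at most $1$. So $N(z_k)\to1$ by \eqref{eq:FN}. As this holds for the three values of $s$, the sequence $(\sigma v_k)$ is $N$-flat, and so is $(v_k)$.

Before proving (b) and (c), consider any sequences with $N(u_k)\to1$ and $N(u_k\pm v_k)\to1$. By \eqref{eq:FN} we can choose $G_k$ among the functions in the definition of $F$ with $G_k(u_k)\to1$. Since $G_k$ is convex and $G_k\le F$, also $G_k(u_k\pm v_k)\to1$. Pass to a subsequence, and replace $(u_k,v_k)$ by $(-u_k,-v_k)$ if necessary. Then one of the following holds:
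\begin{itemize}
\item[($\alpha$)] $\|u_k\|\to1$ and $\|u_k\pm v_k\|\to1$.
\item[($\beta$)] $F_{j_k}(u_k)\to1$ and $F_{j_k}(u_k\pm v_k)\to1$ for some indices $j_k$.
\end{itemize}
In case ($\beta$) we have $2e^{f_{j_k}(u_k)-1}(\cosh f_{j_k}(v_k)-1)\le\Delta F_{j_k}(u_k,v_k)\to0$. This gives the first of the following limits, and the second then follows from ($\beta$):
\begin{equation}\label{eq:beta}
f_{j_k}(v_k)\to0,\qquad\phi_{j_k}\big(P_{j_k}(u_k\pm v_k)/\sigma\big)-\phi_{j_k}\big(P_{j_k}u_k/\sigma\big)\to0 .
\end{equation}

For (b), let $(u_k)$ witness that $(v_k)$ is $N$-flat. We may assume that $N(u_k)\to r$. If $r=0$, then $(v_k)$ is null and thus $\nn$-flat. Otherwise we rescale so that $r=1$. In case ($\alpha$), $(v_k)$ is $\nn$-flat. In case ($\beta$) we have $P_{j_k}v_k-v_k\to0$, so $(v_k/\sigma)$ is $\Phi$-flat by \eqref{eq:beta}.

For (c), let $N(x)=1$, $N(y_k)\le1$ and $N(x+y_k)\to2$. Put $u_k=\frac{x+y_k}2$ and $v_k=\frac{x-y_k}2$. It is enough to find a null subsequence of $(v_k)$, so we may assume ($\alpha$) or ($\beta$). In case ($\alpha$), $v_k\to0$ because $\nn$ is LUR. In case ($\beta$) we have $F_{j_k}(x)\to1$. Since $f_j(x)\to0$, \eqref{eq:inactive} shows that $(j_k)$ is bounded, and we may assume that $j_k=j$ for all $k$. By \eqref{eq:beta} and the hypothesis on $\phi_j$, we get $\Delta\nn^2(P_ju_k,P_jv_k)\to0$. As $P_ju_k+P_jv_k=P_jx$ and $\nn$ is LUR, $P_jv_k\to0$. Together with $f_j(v_k)\to0$ this gives $v_k\to0$.
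\end{proof}

\subsection{The functions $\psi_K$}\hfill\\
Let $K\subset B_X$ be a convex set containing $0$. Define
$$\psi_K(x)=\int_0^1\big(\dist(x,K)+\lambda(\|x\|^2-1)\big)^+\,d\lambda .$$
Away from $K$, this function is as convex as $\nn^2$, with constants that do not depend on $K$.

\begin{lemma}\label{lem:psi}
The function $\psi_K$ is convex, vanishes on $K$, and satisfies $0\le\psi_K(x)\le\|x\|+\frac12\|x\|^2$. If $u,v\in X$ and $d=\frac12\big(\dist(u+v,K)+\dist(u-v,K)\big)$, then
$$\Delta\psi_K(u,v)\geq\tfrac12\min\{d,1\}^2\,\Delta\nn^2(u,v).$$
\end{lemma}
\begin{proof}
The function $H(s,t)=\int_0^1(s+\lambda(t-1))^+d\lambda$ is convex and non-decreasing in each variable, and $\psi_K(x)=H(\dist(x,K),\|x\|^2)$. So $\psi_K$ is convex. The vanishing on $K$ and the bounds are clear.

Put $t=\|u\|^2$ and $t'=\frac12(\|u+v\|^2+\|u-v\|^2)\geq t$. Using the convexity of $H$ and the inequality $\dist(u,K)\le d$, we get
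$$\Delta\psi_K(u,v)\geq2\big(H(d,t')-H(d,t)\big).$$
For $0\le\lambda\le\min\{d,1\}$ we have $d+\lambda(t-1)\geq0$, so on this interval the two integrands differ by $\lambda(t'-t)$. Hence the right-hand side is at least $\min\{d,1\}^2(t'-t)$, as required.
\end{proof}

We shall glue many translates of these functions by taking a supremum. As in Partington's renorming \cite{Par82}, a uniform gap keeps the pieces apart.

\begin{definition}
Let $c>0$. An infinite family $(e_\gamma,\ell_\gamma)_{\gamma\in\Gamma}$ in $B_X\times B_{X^*}$ is a \emph{$c$-system} if $\ell_\gamma(e_\gamma)\geq\ell_\beta(e_\gamma)+c$ whenever $\beta\neq\gamma$. We say that $(X,\nn)$ has \emph{enough systems} if for some $c>0$ there are $c$-systems, not necessarily distinct, with index sets $\Gamma_1,\Gamma_2,\dots$ such that $\sup_m|\Gamma_m|\geq\dens X$.
\end{definition}

\begin{proposition}\label{prop:segments}
Suppose that $(X,\nn)$ has enough systems. Let $A_n\subset B_X$, $n\in\N$, be non-empty sets and let $0<\varepsilon<1$. There is a norm $N$ with $\nn\le N\le(1+\varepsilon)\nn$, which is LUR if $\nn$ is, and such that:
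\begin{itemize}
\item[(a)] Every sequence $(a_n)$ with $a_n\in A_n$ is $N$-flat.
\item[(b)] Every $N$-flat sequence has a subsequence $(v_k)$ which is $\nn$-flat, or which satisfies $v_k-ta_k\to0$ for some $t\in\R$, $n_k\to\infty$ and $a_k\in A_{n_k}$.
\end{itemize}
\end{proposition}
\begin{proof}
Take $c$ and the $c$-systems from the definition, with pairwise disjoint index sets $\Gamma_m$. Put $s=c/10\le1$. Each $A_n$ has a dense subset of the form $\bigcup_mA_{n,m}$ with $1\le|A_{n,m}|\le|\Gamma_m|$.

We first match each vector with a functional which almost annihilates it. By weak$^*$ compactness, $\{\ell_\gamma\colon\gamma\in\Gamma_m\}$ has a complete accumulation point $\ell^m\in B_{X^*}$. Put $\tilde\ell_\gamma=\ell_\gamma-\ell^m$ for $\gamma\in\Gamma_m$. For every $a\in X$ and $n\in\N$, the set $\{\gamma\in\Gamma_m\colon|\tilde\ell_\gamma(a)|<1/n\}$ has cardinality $|\Gamma_m|$. Well-order $A_{n,m}$ with order type at most $|\Gamma_m|$. By transfinite recursion we obtain an injection $a\mapsto\gamma(a)$ from $A_{n,m}$ into $\Gamma_m$, depending on $n$ and $m$, such that
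$$|\tilde\ell_{\gamma(a)}(a)|<1/n .$$

Write $K_a=[-sa,sa]$ and define
\begin{equation}\label{eq:glue}
\phi_{n,m}(x)=\frac1n\|x\|^2+\sup_{a\in A_{n,m}}\Big(\tilde\ell_{\gamma(a)}(x)+s\,\psi_{K_a}(x-e_{\gamma(a)})\Big).
\end{equation}
The family $\Phi=\{\phi_{n,m}\}$ is admissible. Let $N=N_\Phi$. By Proposition \ref{prop:transfer}(c), $N$ is LUR if $\nn$ is.

To prove (a), let $a\in A_{n,m}$, $\gamma=\gamma(a)$ and $x\in e_\gamma+K_a\subset2B_X$. The term of the supremum indexed by $a$ equals $\tilde\ell_\gamma(x)$. If $b\in A_{n,m}\setminus\{a\}$ and $\beta=\gamma(b)$, then $\|x-e_\beta\|\le3$, and so
$$\tilde\ell_\gamma(x)-\tilde\ell_\beta(x)=(\ell_\gamma-\ell_\beta)(x)\geq c-2s=8s\geq s\,\psi_{K_b}(x-e_\beta).$$
Thus $\phi_{n,m}=\frac1n\nn^2+\tilde\ell_\gamma$ on the segment $e_\gamma+K_a$, where it oscillates by at most $6/n$. Consequently, if $a_n\in\bigcup_mA_{n,m}$ for all $n$, then $(sa_n)$ is $\Phi$-flat within $2B_X$, and $(a_n)$ is $N$-flat. Any sequence as in (a) differs from one of these by a null sequence.

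For (b), by Proposition \ref{prop:transfer}(b) it is enough to treat a $\Phi$-flat sequence $(v_k)$. There are $n_k$, $m_k$ and a bounded sequence $(w_k)$ with $\Delta\phi_{n_k,m_k}(w_k,v_k)\to0$. If $(n_k)$ has a bounded subsequence, the first term of \eqref{eq:glue} shows that the corresponding subsequence of $(v_k)$ is $\nn$-flat.

Assume now that $n_k\to\infty$. Choose $a_k\in A_{n_k,m_k}$ attaining the supremum in \eqref{eq:glue} at $w_k$ up to $1/k$, and put $u_k=w_k-e_{\gamma(a_k)}$. Then
$$s\,\Delta\psi_{K_{a_k}}(u_k,v_k)\le\Delta\phi_{n_k,m_k}(w_k,v_k)+2/k\to0 .$$
By Lemma \ref{lem:psi}, along a subsequence either $\Delta\nn^2(u_k,v_k)\to0$, or $\dist(u_k\pm v_k,K_{a_k})\to0$ for both signs. In the first case $(v_k)$ is $\nn$-flat. In the second, $v_k-t_ka_k\to0$ for some $t_k\in[-s,s]$, and we pass to a subsequence along which $(t_k)$ converges.
\end{proof}

\subsection{Proofs of the Main Theorems of Section 3}\hfill\\
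We need two more lemmas. The first says that a WUR norm approximates all points of the bidual sphere by sequences at a common rate.

\begin{lemma}\label{lem:WUR}
Let $\nn$ be WUR. There are functions $\omega_n\colon X^*\to[0,\infty)$ tending to $0$ pointwise, and maps $\pi_n\colon S_{X^{**}}\to B_X$, such that
$$|g(\pi_n\xi)-\xi(g)|\le\omega_n(g)\qquad\text{for all }\xi\in S_{X^{**}},\ g\in X^*,\ n\in\N .$$
\end{lemma}
\begin{proof}
Put $\omega_n(g)=\sup\{|g(x-y)|\colon x,y\in B_X,\ \|x+y\|\geq2-2/n\}$. This tends to $0$ by the definition of WUR. Given $\xi$ and $n$, choose $f\in S_{X^*}$ with $\xi(f)>1-1/n$. By Goldstine's theorem, $\xi$ lies in the weak$^*$ closure of the slice $\{x\in B_X\colon f(x)>1-1/n\}$. Each $g$ oscillates by at most $\omega_n(g)$ on this slice, so any of its points can serve as $\pi_n\xi$.
\end{proof}

\begin{lemma}\label{lem:enough}
The space $(X,\nn)$ has enough systems in each of the following cases:
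\begin{itemize}
\item[(a)] Every total subset of $X^*$ has cardinality at least $\dens X$.
\item[(b)] $\nn$ is LUR and $\dens X$ has uncountable cofinality.
\item[(c)] $\nn$ is WUR.
\end{itemize}
\end{lemma}
\begin{proof}
We start with a standard construction, going back to Mazur. Let $Z$ be an infinite dimensional Banach space and let $\lambda$ be the least cardinality of a total subset of $Z^*$. We claim that there is a biorthogonal system $(z_\alpha,z_\alpha^*)_{\alpha<\lambda}$ with $\|z_\alpha\|=1$ and $\|z^*_\alpha\|\le3$.

At stage $\alpha$, put $Z_\alpha=\spn\{z_\beta\colon\beta<\alpha\}$. Choose $G\subset S_{Z^*}$ with $|G|<\lambda$ and $\sup_{g\in G}|g(z)|\geq\|z\|/2$ for $z\in Z_\alpha$; if $\alpha$ is finite, $G$ can be taken finite. There is $z_\alpha\in S_Z$ annihilated by $G$ and by all $z_\beta^*$ with $\beta<\alpha$. For $z\in Z_\alpha$ we have $\|z_\alpha-z\|\geq\max\{\|z\|/2,1-\|z\|\}\geq1/3$, and the Hahn--Banach theorem gives $z_\alpha^*$. This proves the claim.

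In case (a), take $Z=X$. Then $(z_\alpha,z_\alpha^*/3)_{\alpha<\lambda}$ is a $\frac13$-system.

In case (b), Riesz's lemma gives a $\frac12$-separated set $E\subset S_X$ of cardinality $\dens X$. For each $e\in E$ there is $m\in\N$ such that $\|e+e'\|\le2-1/m$ for all $e'\in E\setminus\{e\}$. By the cofinality assumption we may suppose that $m$ is the same for all $e$. Choose $\ell_e\in S_{X^*}$ with $\ell_e(e)=1$. Then $\ell_{e'}(e)\le\|e+e'\|-1\le1-1/m$ for $e'\neq e$, so $(e,\ell_e)_{e\in E}$ is a $\frac1m$-system.

In case (c) we may assume, by (a), that $X$ is not separable. If $T\subset S_{X^{**}}$ is total over $X^*$, then so is $\{\pi_n\xi\colon\xi\in T,\ n\in\N\}$ by Lemma \ref{lem:WUR}. This set is therefore linearly dense in $X$, and $|T|\geq\dens X$. The claim, applied to $Z=X^*$, now gives a set $\Gamma$ with $|\Gamma|\geq\dens X$ and elements $g_\gamma\in S_{X^*}$, $\xi_\gamma\in S_{X^{**}}$, $\gamma\in\Gamma$, such that $\xi_\gamma(g_\gamma)\geq1/3$ and $\xi_\gamma(g_\beta)=0$ for $\beta\neq\gamma$. The sets $\Gamma_m=\{\gamma\colon\omega_m(g_\gamma)\le1/9\}$ cover $\Gamma$. For distinct $\beta,\gamma\in\Gamma_m$ we have
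$$g_\gamma(\pi_m\xi_\gamma)\geq2/9,\qquad g_\beta(\pi_m\xi_\gamma)\le1/9 .$$
So the infinite sets $\Gamma_m$ index $\frac19$-systems, and they cover all but countably many points of $\Gamma$.
\end{proof}

To an $F_\sigma$ cone $D=\bigcup_mC_m$, with each $C_m$ closed, we associate the set
$$A_D=\{0\}\cup\bigcup_{m\in\N}2^{-m}(C_m\cap S_X).$$
It is a closed subset of $B_X$, and $\R A_D=D$. In the next three proofs we use Lemma \ref{lem:flat} without mention. By Remark \ref{rem:dense}, it suffices in each case to approximate a starting norm $\nn$ with the properties stated.

\begin{proof}[Proof of Theorem \ref{A}]
For (i), let $\nn$ be LUR and let $\Phi=\{\frac1n\nn^2\colon n\in\N\}$. Every sequence in $B_X$ is $\Phi$-flat within $2B_X$. By Proposition \ref{prop:transfer}, $N_\Phi$ is LUR and $D(N_\Phi)=X$.

For (ii), let $\nn$ be LUR with $D(\nn)\subset D$. By $(*)$ and Lemma \ref{lem:enough}, we can apply Proposition \ref{prop:segments} with $A_n=A_D$ for all $n$. The resulting norm $N$ is LUR, and part (a) gives $D\subset D(N)$. Conversely, let $h\in D(N)$. By part (b), either $h\in D(\nn)$, or $h$ belongs to the closed set $tA_D$ for some $t\in\R$. In both cases $h\in D$.
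\end{proof}

For Theorem \ref{B} we use a sequence of convex cones. Every non-zero functional detects their generating lines, but these lines do not accumulate at any direction.

\begin{proof}[Proof of Theorem \ref{B}]
Let $\nn$ be URED, and also LUR if $X$ has an LUR norm. By Lemma \ref{lem:JN} there are $y_n\in B_X$ and a weak$^*$ null sequence $(g_n)$ with $g_n(y_n)=1$. Put
$$p_n(x)=2g_n(x)+\|x\|,\qquad\Phi=\{p_n+\tfrac1n\nn^2\colon n\in\N\},\qquad N=N_\Phi .$$
The norm $N$ is LUR if $\nn$ is.

Let $h\in D(N)$. By Proposition \ref{prop:transfer}(b), either $(h)$ is $\nn$-flat, or $(th)$ is $\Phi$-flat for some $t>0$. In the second case, let $n_k$ and $w_k$ witness this. If $(n_k)$ has a bounded subsequence, then $\Delta\nn^2(w_k,th)\to0$ along it. If $n_k\to\infty$, then $g_{n_k}(h)\to0$, and so $\|w_k\pm th\|-\|w_k\|\to0$. Thus $(h)$ is $\nn$-flat in every case, and $h=0$. Hence $N$ is URED.

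Now let $g\in X^*\setminus\{0\}$. Choose $y$ with $\|y\|=\frac12$ and $g(y)>0$, and choose signs $s_n$ with $s_ng(y_n)\le0$. For large $n$ we have $|g_n(y)|<\frac14$, and therefore
$$p_n(s_ny)>0>p_n(s_ny-y_n).$$
So there is $t_n\in(0,1)$ such that $z_n=s_ny-t_ny_n$ satisfies $p_n(z_n)=0$. Then $p_n$ vanishes on the segment $[0,z_n]\subset2B_X$. It follows that $(z_n/2)$ is $\Phi$-flat within $2B_X$, and hence $N$-flat. Since $s_ng(z_n)\geq g(y)>0$, we conclude that $g\notin W(N)$.
\end{proof}

For Theorem \ref{C} we add segments whose directions approximate the annihilator $W^\perp\subset X^{**}$. A weakly null perturbation prevents them from converging in norm.

\begin{proof}[Proof of Theorem \ref{C}]
Clearly (iii) implies (i), and (i) implies (ii) by Lemma \ref{lem:flat}(d). Assume (ii). A space with a weakly LUR norm has an LUR norm \cite{MOTV99}, and WUR norms are weakly LUR. So we may take $\nn$ to be both WUR and LUR. A space with a WUR norm is Asplund \cite{Haj96}. Thus $X$ does not contain $\ell_1$, and by Rosenthal's theorem there is a weakly null sequence $(y_n)$ in $S_X$. With the maps $\pi_n$ of Lemma \ref{lem:WUR}, put
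$$M_n=\{0\}\cup\pi_n(W^\perp\cap S_{X^{**}}),\qquad A_n=A_D\cup\big(\tfrac34y_n+\tfrac14M_n\big)\subset B_X .$$
By Lemma \ref{lem:enough}(c), Proposition \ref{prop:segments} applies to these sets and gives an LUR norm $N$. The sequence $(y_n)$ is $N$-flat, so $N$ is not UR.

We show that $D(N)=D$. The inclusion $D\subset D(N)$ follows from part (a) of the proposition. Let $h\in D(N)\setminus\{0\}$. As $\nn$ is URED, part (b) gives $t\neq0$, $n_k\to\infty$ and $a_k\in A_{n_k}$ with $a_k\to h/t$. Suppose that for all large $k$ we have $a_k=\frac34y_{n_k}+\frac14z_k$ with $z_k\in B_X$. Then $\|h/t\|=\lim\|a_k\|\geq\frac12$. But $h/t$ is also the weak limit of $(z_k/4)$, so $\|h/t\|\le\frac14$, a contradiction. Hence $a_k\in A_D$ for infinitely many $k$, and $h\in tA_D\subset D$.

Finally we show that $W(N)=W$. If $g\in W$, then $g$ vanishes on $A_D$, and
$$\sup_{a\in A_n}|g(a)|\le|g(y_n)|+\omega_n(g)\to0 .$$
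Also, $g$ tends to $0$ along every $\nn$-flat sequence. By part (b), every subsequence of an $N$-flat sequence has a further subsequence along which $g$ tends to $0$. So $g\in W(N)$. If $g\notin W$, choose $\xi\in W^\perp\cap S_{X^{**}}$ with $\xi(g)\neq0$. The sequence $a_n=\frac34y_n+\frac14\pi_n\xi$ is $N$-flat, and $g(a_n)\to\xi(g)/4\neq0$. So $g\notin W(N)$.
\end{proof}

\begin{remark}\label{rem:star}
Suppose that $X^*$ has a total subset of cardinality $\lambda<\dens X$. Then $\lambda$ is infinite and $\dens X\le2^\lambda$. Under the Generalized Continuum Hypothesis this forces $\dens X=\lambda^+$, so $(*)$ always holds. We do not know whether $(*)$ can be removed from Theorem \ref{A}(ii) in ZFC.

On the other hand, the description of the sets $D(N)$ as all the $F_\sigma$ cones cannot be proved for every space with a URED norm. Under the Continuum Hypothesis, Kunen's space $X=C(K)$ is non-separable, $|X^*|=\aleph_1$, and every subset of $X^*$ is weak$^*$ separable; see \cite{Neg84,HMVZ08}. This space injects into $\ell_2$, so it has a URED norm. Each dual ball is determined by a countable set, so $X$ has only $\aleph_1$ norms. But, being non-separable, it has at least $2^{\aleph_1}$ closed cones.
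\end{remark}

\section{Smooth norms with non-strictly convex dual norm}

In both proofs of this section we compose smooth functions on $X$ with a convex function of finitely many variables. Its corners are approached by bounded sequences in $X$, but they cause no loss of smoothness at any non-zero point.

\begin{proof}[Proof of Theorem \ref{D}]
By James' theorem there is $f\in S_{X^*}$ which does not attain its norm. Thus
\begin{equation}\label{eq:James}
\|x\|\pm f(x)>0\qquad\text{for all }x\neq0 .
\end{equation}
Choose $\xi\in S_{X^{**}}$ with $\xi(f)=1$, and a linearly independent sequence $(g_j)$ in $B_{X^*}\cap\ker\xi$. Put $q(x)=\sum_{j\geq1}2^{-j}g_j(x)^2$. This is a continuous quadratic form, and $\sqrt q$ is a seminorm bounded by $\nn$. For $0<\delta<1$ define
\begin{align*}
M(x)&=\tfrac12\sqrt{(\|x\|+f(x))^2+q(x)}+\tfrac12\sqrt{(\|x\|-f(x))^2+q(x)},\\
N(x)&=\sqrt{(1-\delta)\|x\|^2+\delta M(x)^2}.
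\end{align*}
Each square root in $M$ is the Euclidean norm of a pair of non-negative sublinear functions, so it is sublinear. Replacing $x$ by $-x$ exchanges the two roots. Hence $M$ is a norm, and $\nn\le M\le2\nn$. It follows that $N$ is a norm with $\nn\le N\le\sqrt{1+3\delta}\,\nn$.

Since $\Delta N^2\geq(1-\delta)\Delta\nn^2$, the norm $N$ inherits the properties LUR, URED and WUR. By \eqref{eq:James}, all the radicands above are strictly positive for $x\neq0$. So on $X\setminus\{0\}$ the norm $N$ is the composition of $x\mapsto(\|x\|,f(x),q(x))$ with a real analytic function on an open subset of $\R^3$. It therefore inherits each of the smoothness properties in the statement.

It remains to look at the dual sphere. We have $M\geq\frac12(\nn+f)+\frac12\sqrt q\geq f+\frac12\sqrt q$, and so
$$N\geq(1-\delta)\nn+\delta M\geq f+\tfrac\delta2\sqrt q .$$
Thus the infinite dimensional convex set
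$$C=\operatorname{conv}\{f\pm\delta2^{-1-j/2}g_j\colon j\in\N\}$$
lies in the dual ball of $N$. By Goldstine's theorem there is a sequence $(x_k)$ in $B_X$ with $f(x_k)\to1$ and $g_j(x_k)\to0$ for every $j$. Then $\|x_k\|\to1$ and $q(x_k)\to0$, whence $M(x_k)\to1$ and $N(x_k)\to1$. Every $\varphi\in C$ satisfies $\varphi(x_k)\to1$. So $C$ is contained in the dual sphere of $N$.
\end{proof}

\begin{remark}
The norm constructed in \cite[Theorem D]{HQ23} depends locally on finitely many coordinates. Taking $q=g_1^2$ above, $N$ inherits this property from $\nn$ too, and its dual sphere still contains a segment.
\end{remark}

\begin{proof}[Proof of Theorem \ref{E}]
Write $d(X)=\dim X^{**}/X$. The proof has three parts.

\vspace{2mm}
\textbf{1.- Necessity in (i)}
\vspace{2mm}

Suppose that $\ell_1^n$ is isometric to a quotient of $(X,N)$. Then the dual space contains vectors $g_1,\dots,g_n$ isometrically equivalent to the basis of $\ell_\infty^n$. By the Hahn--Banach theorem there are $\xi_i\in X^{**}$ of norm one with $\xi_i(g_j)=\delta_{ij}$. If $d(X)<n-1$, some vector $x=\sum_{i<n}a_i\xi_i$ with $\sum_{i<n}|a_i|=1$ belongs to $X$. We have $N(x)\le1$, and the two norm one functionals $\sum_{i<n}\operatorname{sign}(a_i)g_i\pm g_n$ both take the value $1$ at $x$. So $N$ is not G\^ateaux smooth.

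\vspace{2mm}
\textbf{2.- The quotient map}
\vspace{2mm}

Let $\nn$ be $C^k$-smooth and let $\rho$ be the norm on $\R^n$ that we want to obtain. In case (ii) put $m=n$. In case (i) put $m=n-1$, and choose the coordinates so that the last basis vector $e_n$ lies in the relative interior of a facet of the ball of $\rho$. Then $\rho$ is linear near every non-zero multiple of $e_n$. In both cases we are assuming that $d(X)\geq m$.

There is a separable closed subspace $Y$ with $d(Y)\geq m$. Indeed, $d(Z)=d(Y)+d(Z/Y)$ whenever $Y$ is a closed subspace of $Z$ \cite{CY57}. So if $Y$ is separable and $d(Y)<m$, then $X/Y$ is not reflexive. It then has a separable non-reflexive subspace $Z/Y$, and $Z$ is separable with $d(Z)>d(Y)$.

Take $\xi_1,\dots,\xi_m\in Y^{**}\subset X^{**}$ linearly independent modulo $Y$, and a dense sequence $(y_j)$ in $Y$ with $y_1\neq0$. Fix $i\le m$. The functional on $Y\oplus\spn\{\xi_1,\dots,\xi_m\}$ which vanishes on $Y$ and sends $\xi_l$ to $\delta_{il}$ is bounded. By Helly's theorem there is a bounded sequence $(u_{i,j})_j$ in $Y^*$ with
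\begin{equation}\label{eq:Helly}
u_{i,j}(y_1)=\dots=u_{i,j}(y_j)=0,\qquad\xi_l(u_{i,j})=\delta_{il}\quad(l\le m).
\end{equation}
Extend these functionals to $X$ preserving their norms. The dual ball of a space with a smooth norm is weak$^*$ sequentially compact \cite[Chapter XIII]{Die84}. Pass to a weak$^*$ convergent subsequence and subtract its limit, which vanishes on $Y$. We may thus assume that $(u_{i,j})_j$ is weak$^*$ null in $X^*$ and still satisfies \eqref{eq:Helly}.

Put $g_i=u_{i,1}$ for $i\le m$. In case (i), also put $\xi_n=y_1$ and choose $g_n\in X^*$ with $\xi_l(g_n)=\delta_{ln}$ for $l\le n$. Define
$$Qx=(g_1(x),\dots,g_n(x)),\qquad q(x)=\sum_{i=1}^m\sum_{j=1}^\infty2^{-j}\big(g_i(x)-u_{i,j}(x)\big)^2 .$$
If $q(x)=0$, then $g_i(x)=\lim_ju_{i,j}(x)=0$ for all $i\le m$.

Choose $C>0$ with $\|\sum_lz_l\xi_l\|\le C\rho(z)$ for all $z\in\R^n$. The element $\sum_lz_l\xi_l$ sends each $g_i$ to $z_i$ and annihilates each $g_i-u_{i,j}$. By Goldstine's theorem, for every $z\in\R^n$ there is a sequence $(x_r)$ in $X$ with
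\begin{equation}\label{eq:lift}
\|x_r\|\le C\rho(z),\qquad Qx_r\to z,\qquad q(x_r)\to0 .
\end{equation}
In particular, $Q$ is onto.

\vspace{2mm}
\textbf{3.- The smooth norm}
\vspace{2mm}

Let $\kappa$ be an even, compactly supported, $C^\infty$-smooth probability density on $\R^n$. Put
$$G(z,t)=\int_{\R^n}\rho(z+tw)\kappa(w)\,dw,\qquad R(x)=G\big(Qx,\sqrt{q(x)}\big).$$
The function $G$ is a seminorm on $\R^{n+1}$ which is even in $t$, hence non-decreasing in $t\geq0$, and $G(z,0)=\rho(z)$. So $R$ is a continuous seminorm with $R\geq\rho\circ Q$.

We claim that $R$ is $C^\infty$-smooth near every $x$ with $R(x)>0$. For $t>0$ we have $G(z,t)=t^{-n}\int\rho(w)\kappa(\frac{w-z}t)\,dw$, which is $C^\infty$-smooth. This settles the case $q(x)>0$. If $q(x)=0$, then $Qx\neq0$ while its first $m$ coordinates vanish. So we are in case (i), and $Qx$ is a non-zero multiple of $e_n$. As $\rho$ is linear near $Qx$ and $\kappa$ is even and compactly supported, $R=\rho\circ Q$ is linear near $x$. The claim follows.

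Let $\mu$ be a $C^\infty$-smooth norm on $\R^2$ obtained by rounding the corners of the square, so that $\mu(s,t)=\mu(|t|,|s|)$, and $\mu(s,t)=|s|$ whenever $|t|\le|s|/2$. Define
$$N(x)=\mu\Big(R(x),\frac{\|x\|}{2C}\Big).$$
This is an equivalent norm. It is $C^k$-smooth where $R>0$, and it equals $\nn/(2C)$ near every non-zero point where $R=0$. So $N$ is $C^k$-smooth. We have $N\geq R\geq\rho\circ Q$, and the sequence in \eqref{eq:lift} satisfies
$$\limsup_rN(x_r)\le\mu\big(\rho(z),\rho(z)/2\big)=\rho(z).$$
Hence the quotient norm induced by $N$ through $Q$ is $\rho$.
\end{proof}

\end{document}
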